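\documentclass[11pt,reqno]{amsart}

\usepackage{enumerate,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Stil}{\widetilde{S}}
\newcommand{\Gtil}{\widetilde{G}}
\newcommand{\Htil}{\widetilde{H}}
\newcommand{\Qtil}{\widetilde{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\arccosh}{arccosh}

\numberwithin{equation}{section}

\title{A sharp growth bound for irregular maps on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a graph which cuts a closed surface of negative Euler characteristic into disks. Let $d$ be its mean vertex degree and $p$ its mean face size. We prove that the growth rate $\Lambda$ of its universal cover, measured in layers of faces, satisfies
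$\Lambda+\Lambda^{-1}\geq (d-2)(p-2)-2$,
with equality exactly for quotients of regular tessellations. No condition is imposed on individual vertices or faces. We deduce a Moore bound for irregular maps. We also prove a sharp lower bound for the entropy of a filling system of weighted curves.
\end{abstract}

\maketitle

\section{Introduction}\label{secint}

Let $S$ be a closed connected surface with Euler characteristic $\chi<0$. A \emph{map} on $S$ is a finite embedded graph $G$ all of whose faces are open disks. Loops and multiple edges are allowed. If $G$ has $V$ vertices, $E$ edges and $F$ faces, its mean degree and its mean face size are
$$d=\frac{2E}{V},\qquad p=\frac{2E}{F}.$$
The map is \emph{equivelar} if all vertices have the same degree and all faces have the same size.

Let $\Gtil$ be the preimage of $G$ in the universal cover $\Stil$. The \emph{face distance} $\delta(u,v)$ between two vertices of $\Gtil$ is the least number of steps needed to go from $u$ to $v$, where a step joins two vertices of a common face. For a triangulation it is the usual graph distance. We study the growth rate
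$$\Lambda(G):=\lim_{r\to\infty}\#\{v:\delta(u,v)\leq r\}^{1/r},$$
which does not depend on $u$. If $G$ is equivelar, then $\Gtil$ is the regular tessellation $\{p,d\}$ of the hyperbolic plane, and it is classical that
$\Lambda+\Lambda^{-1}=(d-2)(p-2)-2$ (see for instance \cite{Mo}).

In two neighboring settings, the homogeneous model is known to grow most slowly among all spaces with the same average curvature. The first is that of Riemannian surfaces.

\begin{theorem}[Katok, \cite{K}]\label{thmKatok}
The volume entropy $h$ of a Riemannian metric on $S$ satisfies
$h^2\area(S)\geq 2\pi|\chi|$. Equality holds for metrics of constant curvature.
\end{theorem}

The second is that of graphs. The next result comes from the solution of Bollob\'as's problem on the Moore bound for irregular graphs.

\begin{theorem}[Alon, Hoory and Linial, \cite{AHL}]\label{thmAHL}
If a finite connected graph has minimal degree at least $2$ and mean degree $d$, then its universal covering tree has growth rate at least $d-1$. Equality holds for regular graphs.
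\end{theorem}

Maps lie between these two settings, and one is led to the following question: does every map grow at least as fast as the regular tessellation with the same mean degree and mean face size? The comparison theorems that we know for tessellations, such as those of Keller and Peyerimhoff \cite{KP}, assume a curvature bound at every vertex. Theorem \ref{thmKatok} can be applied to a polyhedral metric built from $G$, but the passage from Riemannian to combinatorial distances loses a constant factor in the entropy.

We answer the question for all maps.

\begin{maintheorem}\label{thmA}
Let $G$ be a map on a closed surface of negative Euler characteristic, and let $\Lambda=\Lambda(G)$. Then
$$\Lambda+\frac1\Lambda\;\geq\;(d-2)(p-2)-2 .$$
Equality holds if and only if $G$ is equivelar.
\end{maintheorem}

By Euler's formula $E-V-F=|\chi|$, this inequality can be written as
\begin{equation}\label{eqA}
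\frac{(\Lambda-1)^2}{4\Lambda}\;\geq\;\frac{E\,|\chi|}{VF}.
\end{equation}
For triangulations and quadrangulations it gives the optimal bound for the ordinary graph distance.

\begin{maintheorem}\label{thmB}
Let $G$ be a map of mean degree $d$ on $S$, and let $\lambda$ be the growth rate of $\Gtil$ for the graph distance.
\begin{enumerate}
\item If $G$ is a triangulation, then $\lambda+\lambda^{-1}\geq d-4$.
\item If $G$ is a quadrangulation, then $\lambda+\lambda^{-1}\geq d-2$.
\end{enumerate}
In each case, equality holds if and only if all vertices have the same degree.
\end{maintheorem}

The asymptotic bound has a consequence at every radius. Let $\Lambda_0>1$ be the larger root of $x+x^{-1}=(d-2)(p-2)-2$.

\begin{maintheorem}\label{thmC}
Let $G$ be a map on $S$ and let $r\geq0$ be an integer. Some vertex of $\Gtil$ has at least $\Lambda_0^{\,r}$ vertices at face distance exactly $r$. In particular, if every non-contractible closed curve meets $G$ at least $2r+1$ times, then
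$$V\geq\Lambda_0^{\,r}.$$
\end{maintheorem}

For example, a triangulation of $S$ with $n$ vertices has a non-contractible cycle of length at most
$$2+\frac{2\log n}{\arccosh(1+3|\chi|/n)}.$$
Bounds of this kind go back to Hutchinson \cite{Hu}.

The same method applies to systems of curves. Suppose that $S$ is orientable. Take finitely many primitive closed curves in general position, with the least number of crossings allowed by their homotopy classes, and suppose that they cut $S$ into disks. Give each curve a positive weight. We obtain a geodesic current $\mu$ in the sense of Bonahon \cite{Bo}. Counting crossings with the lifted curves, with their weights, defines a distance between the complementary regions in $\Stil$. Its exponential growth rate is the entropy of $\mu$.

\begin{maintheorem}\label{thmD}
The entropy $h$ of such a weighted system satisfies
$$\sum_{x}\tanh\frac{hw_x}{2}\,\tanh\frac{hw'_x}{2}\;\geq\;|\chi|,$$
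where $x$ runs over the crossings and $w_x,w'_x$ are the weights of the two branches at $x$. If all weights are $1$ and there are $K$ crossings, then
$$e^h\;\geq\;\frac{\sqrt K+\sqrt{|\chi|}}{\sqrt K-\sqrt{|\chi|}},$$
with equality if and only if all complementary regions have the same number of sides.
\end{maintheorem}

These theorems solve the combinatorial form of the minimal entropy problem on surfaces. We know of no printed statement of the problem in this form. They fall short of its continuous form, which asks for the least entropy of a geodesic current of given self-intersection number, or of a Finsler metric of given Holmes--Thompson area (see \cite{AASS} for the latter). Theorem \ref{thmD} implies $h^2\,i(\mu,\mu)\geq 8|\chi|$ for weighted curves, but we do not determine the best constant in this homogeneous inequality.

\medskip

Here is the idea of the proof of Theorem \ref{thmA}. The medial graph of $G$ is a union of closed curves, and the face distance is half the number of crossings with these curves. Among the minors of $G$ which keep all lengths of homotopy classes, we take a minimal one. It has the same growth rate as $G$, and the right side of \eqref{eqA} can only have increased. By a theorem of Schrijver, its curves lift to lines which pairwise cross at most once. For such an arrangement, the kernel $e^{-sD}$ of the crossing distance $D$ is inverted by an explicit local symmetric operator $L_s$. This operator descends to a finite matrix. The matrix is invertible when $s$ exceeds the entropy, and it tends to the identity as $s\to\infty$. It is therefore positive semidefinite at the entropy. Testing it on functions with one value on the vertices and another on the faces gives \eqref{eqA}.

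The operator $L_s$ is not new in kind. For graphs, it is a multiple of the matrix in the Ihara--Bass formula \cite{Ba}. The kernel $e^{-sD}$ of a hyperplane arrangement was studied by Varchenko \cite{Va}. For CAT(0) cube complexes, the local inversion formula is due to Okun and Scott \cite{OS}, who used it to compute growth series. We prove the version needed here, because our arrangements may contain triangles.

\medskip

Section \ref{secprel} sets up the language of diagrams. Section \ref{secregions} describes the regions of a taut diagram. In Section \ref{secoperator} we construct $L_s$ and prove Theorem \ref{thmD}. Section \ref{secspecial} treats the special case of Theorem \ref{thmA} in which the medial graph is taut. Section \ref{secreduce} reduces the general case to this one. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Section \ref{secproofs}.

\section{Preliminaries}\label{secprel}

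Until Section \ref{secproofs}, the surface $S$ is orientable. The group $\Gamma=\pi_1(S)$ acts freely on the plane $\Stil$.

A \emph{diagram} is a $4$-valent map $H$ on $S$. We call its vertices \emph{crossings} and its faces \emph{regions}, and we use the same words for its lift $\Htil$. A region has \emph{sides}, which are edges, and \emph{corners}, which are pairs of consecutive sides. By going straight through every crossing, we decompose $H$ into closed curves and $\Htil$ into \emph{strands}.

Give each closed curve of $H$ a positive weight. Unless we say otherwise, all weights are $1$. Let $\Qtil$ be the dual graph of $\Htil$. Its vertices are the regions of $\Htil$, and the length of an edge is the weight of the strand that it crosses. We write $D$ for the path metric of $\Qtil$. The \emph{entropy} of $H$ is
$$h(H):=\lim_{R\to\infty}\frac1R\log\#\{y: D(v,y)\leq R\}.$$
It is positive because $\Gamma$ has exponential growth. The series $\sum_y e^{-sD(v,y)}$ converges for $s>h(H)$.

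The \emph{medial diagram} of a map $G$ has one crossing in the middle of each edge of $G$, and one edge cutting off each corner of each face of $G$. It has $E$ crossings. It has $V$ black regions, one around each vertex, and $F$ white regions, one inside each face. The number of sides of a region is the degree of the vertex or the size of the face. The two regions along any edge have different colors. A diagram with such a coloring is called \emph{colored}, and every colored diagram is the medial diagram of a map. On black regions we have $D=2\delta$. Hence
\begin{equation}\label{eqLambda}
\Lambda(G)=e^{2h(H)},\qquad \frac{(\Lambda-1)^2}{4\Lambda}=\sinh^2h(H).
\end{equation}

\begin{lemma}\label{lemspheres}
Consider an infinite, connected, locally finite graph whose automorphism group has finitely many orbits of vertices. Let $\lambda$ be its growth rate. For every $r\geq0$, some sphere of radius $r$ has at least $\lambda^r$ vertices.
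\end{lemma}

\begin{proof}
Let $\sigma_r$ be the largest size of a sphere of radius $r$. Cutting shortest paths in two gives $\sigma_{r+r'}\leq\sigma_r\sigma_{r'}$. By Fekete's lemma, $\inf_{r\geq1}\sigma_r^{1/r}=\lim\sigma_r^{1/r}=\lambda$.
\end{proof}

\begin{definition}
A diagram is \emph{taut} if every strand is a properly embedded line and two distinct strands cross at most once.
\end{definition}

\begin{lemma}\label{lemminimal}
Suppose that the closed curves of a diagram $H$ are primitive, and in particular non-contractible. Suppose also that they have the least number of crossings allowed by their homotopy classes. Then $H$ is taut.
\end{lemma}

\begin{proof}
Fix a hyperbolic metric on $S$. Each strand is a proper path with two endpoints at infinity. Call two strands \emph{linked} if their endpoints are distinct and alternate on the circle. Linked strands cross, and no nontrivial element of $\Gamma$ preserves a linked pair. So $H$ has at least one crossing for each $\Gamma$-orbit of linked pairs.

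The geodesic representatives have exactly this number of crossings, once parallel copies are pushed apart and multiple points are perturbed. By minimality, $\Htil$ has one crossing for each linked pair and no other crossing.
\end{proof}

For a finite embedded graph $H$ and $\gamma\in\Gamma$, let $f_H(\gamma)$ be the least number of intersections with $H$ of a closed curve which is freely homotopic to $\gamma$ and avoids the vertices. If $H$ is a diagram, then $f_H(\gamma)=\min_vD(v,\gamma v)$, which is positive for $\gamma\neq1$. We need the following rigidity theorem.

\begin{theorem}[Furman, \cite{Fu}]\label{thmFurman}
Let $\rho$ and $\rho'$ be left-invariant Gromov hyperbolic metrics on $\Gamma$, both quasi-isometric to a word metric. If
$\lim_n\rho(1,\gamma^n)/n=\lim_n\rho'(1,\gamma^n)/n$
for every $\gamma\in\Gamma$, then $\rho-\rho'$ is bounded.
\end{theorem}

\begin{lemma}\label{lemspectrum}
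If two diagrams satisfy $f_H=f_{H'}$, then $h(H)=h(H')$.
\end{lemma}

\begin{proof}
The graph $\Qtil$ is a geodesic space quasi-isometric to the hyperbolic plane. So for a fixed region $o$, the metric $\rho(\gamma,\gamma')=D(\gamma o,\gamma'o)$ is of the kind allowed in Theorem \ref{thmFurman}. Its exponential growth rate is $h(H)$.

Put $\tau(\gamma)=\lim_n\rho(1,\gamma^n)/n$. The triangle inequality gives $n\tau(\gamma)\leq f_H(\gamma^n)\leq\rho(1,\gamma^n)$. Thus $f_H$ determines $\tau$, and Theorem \ref{thmFurman} applies.
\end{proof}

\section{Regions of a taut diagram}\label{secregions}

In this section $H$ is a taut diagram with arbitrary positive weights. We show that its regions behave like convex polygons. A \emph{half-plane} is a component of the complement of a strand.

\begin{lemma}\label{lemconvex}
A nonempty intersection of finitely many half-planes is homeomorphic to $\R^2$.
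\end{lemma}

\begin{proof}
We use induction on the number of half-planes. Let $C\cong\R^2$ be such an intersection, and let $\ell$ be a strand different from those used to define $C$. Since $\ell$ crosses each of these strands at most once, each of the half-planes meets $\ell$ in an interval. So $\ell\cap C$ is either empty or a properly embedded line in $C$. In the first case, $C$ lies on one side of $\ell$. In the second case, $\ell$ cuts $C$ into two planes, one on each side of $\ell$.
\end{proof}

Fix a region $y$ of $\Htil$. A side of a region $v$ is \emph{descending} if its strand separates $v$ from $y$.

\begin{lemma}\label{lemdescending}
\begin{enumerate}
\item The distance $D(v,y)$ is the total weight of the strands which separate $v$ from $y$.
\item If $v\neq y$, the descending sides of $v$ are consecutive. There is at least one of them, and at least one side is not descending.
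\end{enumerate}
\end{lemma}

\begin{proof}
For each side of $v$, take the half-plane which contains $v$ and is bounded by the strand of that side. The intersection of these half-planes contains $v$ and misses $\partial v$. It is connected by Lemma \ref{lemconvex}, so it equals $v$. Hence every region $v\neq y$ has a descending side.

Crossing a descending side removes one strand from the finite set of separating strands and adds none. Repeating this step, we reach $y$ after crossing each separating strand once and no other strand. Every path from $v$ to $y$ crosses all the separating strands, so (1) follows. In particular $D(\cdot,y)$ decreases across a descending side and increases across any other side.

Suppose that all sides of $v$ are descending. Each point of $\Stil$ lies on at most two strands, and these cross there. So the intersection of the closures of the half-planes chosen above is the compact set $\bar v$. The opposite open half-planes therefore cover $\Stil\setminus\bar v$. They all contain $y$, so all their intersections are contractible by Lemma \ref{lemconvex}. By the nerve theorem, $\Stil\setminus\bar v$ is contractible, which is false. Thus $D(\cdot,y)$ has no local maximum on $\Qtil$.

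Finally, suppose that $v$ has sides $e_1,e_2,e_3,e_4$ in this cyclic order, of which only $e_1$ and $e_3$ are descending. Cross $e_1$ and $e_3$, and continue along two descending paths until they meet. We get an embedded cycle of $\Qtil$ through $v$ on which $D(\cdot,y)\leq D(v,y)$. The neighbors of $v$ across $e_2$ and $e_4$ are farther from $y$ than $v$ is. They lie on opposite sides of the cycle, so one of them is enclosed by it. Among the finitely many enclosed vertices, one farthest from $y$ is a local maximum. This contradiction proves (2).
\end{proof}

\section{Inverting the distance kernel}\label{secoperator}

We keep the taut weighted diagram $H$, and we write $h=h(H)$. Fix $s>0$, and let $\varphi$ be a real function on the regions of $\Htil$.

Let $e$ be a side of a region $v$, let $u$ be the region across $e$, and let $w$ be the weight of the strand of $e$. Put $\tau=e^{-sw}$ and
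$$T_e\varphi(v)=\frac{\tau}{1-\tau^2}\,\bigl(\varphi(u)-\tau\varphi(v)\bigr).$$
Now let $c$ be a corner of $v$, with sides $e$ and $e'$. Let $u,u'$ and $\tau,\tau'$ be the corresponding regions and parameters, and let $z$ be the region opposite to $v$ at this crossing. Put
$$T_c\varphi(v)=\frac{\tau\tau'}{(1-\tau^2)(1-\tau'^2)}\,
\bigl(\varphi(z)-\tau'\varphi(u)-\tau\varphi(u')+\tau\tau'\varphi(v)\bigr).$$
On the four regions around the crossing, $T_c$ is the tensor product of $T_e$ and $T_{e'}$.

\begin{definition}
The operator $L_s$ is given by
$$L_s\varphi(v)=\varphi(v)-\sum_{e}T_e\varphi(v)+\sum_{c}T_c\varphi(v),$$
where $e$ runs over the sides of $v$ and $c$ over its corners.
\end{definition}

The matrix of $L_s$ is symmetric and $\Gamma$-invariant, and each row has finitely many nonzero entries.

\begin{lemma}\label{leminverse}
For a region $y$, let $g_y(v)=e^{-sD(v,y)}$. Then $L_sg_y$ is the indicator function of $y$.
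\end{lemma}

\begin{proof}
By Lemma \ref{lemdescending}(1), crossing a side $e$ of $v$ multiplies $g_y$ by $\tau^{-1}$ if $e$ is descending, and by $\tau$ otherwise. So $T_eg_y(v)$ equals $g_y(v)$ in the first case and $0$ in the second. Passing to the opposite region at a corner multiplies $g_y$ by the product of the two factors. So $T_cg_y(v)$ equals $g_y(v)$ if both sides of $c$ are descending, and $0$ otherwise.

If $v=y$, no side is descending and $L_sg_y(v)=1$. If $v\neq y$, Lemma \ref{lemdescending}(2) gives some number $k\geq1$ of descending sides and exactly $k-1$ corners between them. Then $L_sg_y(v)=(1-k+k-1)g_y(v)=0$.
\end{proof}

From now on, $L_s$ acts on $\Gamma$-invariant functions. These form the finite-dimensional space $\mathcal{F}$ of functions on the regions of $H$. Since $\Gamma$ acts freely, $L_s$ is symmetric for the inner product $\langle\varphi,\psi\rangle=\sum_v\varphi(v)\psi(v)$, summed over the regions of $H$. Let $\one$ denote the constant function with value $1$.

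\begin{proposition}\label{proppositive}
\begin{enumerate}
\item The operator $L_h$ is positive semidefinite on $\mathcal F$.
\item Suppose that all weights are $1$. If a subspace $\mathcal P\subset\mathcal F$ contains $\one$ and is preserved by every $L_s$, then $L_h$ has a nonzero kernel in $\mathcal P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s>h$. For each region $y$, the series $\sum_{\gamma\in\Gamma}g_{\gamma y}$ converges to an element of $\mathcal F$. By Lemma \ref{leminverse}, its image under $L_s$ is the indicator function of the orbit of $y$. So $L_s$ is surjective on $\mathcal F$, hence invertible.

The eigenvalues of $L_s$ are real and depend continuously on $s>0$. They do not vanish for $s>h$, and they tend to $1$ as $s\to\infty$. They are therefore positive for $s>h$ and nonnegative at $s=h$. This proves (1).

For $s>h$, the function $Z_s=\sum_yg_y$ equals $L_s^{-1}\one$, so it lies in $\mathcal P$. By Lemma \ref{lemspheres},
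$$\langle Z_s,\one\rangle\geq\sum_{r\geq0}e^{(h-s)r},$$
and this tends to infinity as $s$ decreases to $h$. Hence $L_h$ is not invertible on $\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The curves form a diagram, which is taut by Lemma \ref{lemminimal}. For a side $e$ of weight $w$, put $t_e=\tanh(sw/2)$. Then
$$T_e\one=\frac{\tau}{1+\tau}=\frac{1-t_e}{2},\qquad T_c\one=\frac{(1-t_e)(1-t_{e'})}{4}.$$
Share each side equally between its two corners. We get
\begin{equation}\label{eqconstant}
L_s\one(v)=1-\frac14\sum_{c=(e,e')}(1-t_et_{e'}).
\end{equation}
Each crossing has four corners, and the number of regions minus the number of crossings is $\chi$. Summing \eqref{eqconstant} over the regions at $s=h$ gives
$$\langle L_h\one,\one\rangle=\chi+\sum_x\tanh\frac{hw_x}2\,\tanh\frac{hw'_x}2 .$$
This is nonnegative by Proposition \ref{proppositive}(1), which is the first assertion.

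If all weights are $1$, the inequality reads $K\tanh^2(h/2)\geq|\chi|$. Since $K>|\chi|$, this is the stated bound on $e^h$. Equality holds if and only if $L_h\one=0$, because $L_h$ is positive semidefinite. By \eqref{eqconstant}, this forces every region to have $4\cosh^2(h/2)$ sides. Conversely, if all regions have the same number of sides, then every $L_s$ preserves the line $\R\one$. Proposition \ref{proppositive}(2) then gives $L_h\one=0$.
\end{proof}

\section{The taut case of Theorem \ref{thmA}}\label{secspecial}

In this section and the next, all weights are $1$. For a colored diagram $H$ with $E$ crossings, $V$ black regions and $F$ white regions, set
$$\kappa(H):=\frac{E\,|\chi|}{VF}.$$
By \eqref{eqA} and \eqref{eqLambda}, the inequality to be proved is $\sinh^2h(H)\geq\kappa(H)$.

\begin{proposition}\label{proptaut}
Let $H$ be a taut colored diagram. Then $\sinh^2h(H)\geq\kappa(H)$. Equality holds if and only if any two regions of the same color have the same number of sides.
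\end{proposition}

\begin{proof}
Let $\mathcal P\subset\mathcal F$ be the plane of functions $\varphi$ which take one value $X$ on the black regions and one value $Y$ on the white regions. Put $\tau=e^{-s}$. At a black region $v$,
$$T_e\varphi(v)=\frac{\tau(Y-\tau X)}{1-\tau^2},\qquad
T_c\varphi(v)=\frac{\tau^2\bigl((1+\tau^2)X-2\tau Y\bigr)}{(1-\tau^2)^2}.$$
It follows that
$$T_c\varphi(v)-T_e\varphi(v)=\frac{2\tau^2X-\tau(1+\tau^2)Y}{(1-\tau^2)^2}=\frac{X-Y\cosh s}{2\sinh^2s}.$$
So if $v$ has $k$ sides, then
\begin{equation}\label{eqcolored}
L_s\varphi(v)=X+k\,\frac{X-Y\cosh s}{2\sinh^2s}.
\end{equation}
At a white region, the same formula holds with $X$ and $Y$ exchanged.

The black regions have $2E$ sides in total, and so do the white ones. Write $h=h(H)$ and $a=\sinh^2h>0$. Then
\begin{equation}\label{eqform}
a\,\langle L_h\varphi,\varphi\rangle=(E+Va)X^2-2E\cosh(h)\,XY+(E+Fa)Y^2 .
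\end{equation}
The determinant of this quadratic form is
$$(E+Va)(E+Fa)-E^2(1+a)=a\bigl(VFa-E(E-V-F)\bigr)=aVF\bigl(a-\kappa(H)\bigr).$$
The form is positive semidefinite by Proposition \ref{proppositive}(1), so $a\geq\kappa(H)$.

If $a=\kappa(H)$, the form \eqref{eqform} vanishes at some nonzero $\varphi\in\mathcal P$. Both $X$ and $Y$ are nonzero, because the coefficients of $X^2$ and $Y^2$ are positive. Since $L_h$ is positive semidefinite, $L_h\varphi=0$. By \eqref{eqcolored}, a black region with $k$ sides satisfies
$$k\,(Y\cosh h-X)=2aX\neq0,$$
and this determines $k$. The same argument applies to the white regions.

Conversely, suppose that the number of sides of a region depends only on its color. Then every $L_s$ preserves $\mathcal P$ by \eqref{eqcolored}. By Proposition \ref{proppositive}(2), the form \eqref{eqform} is degenerate, so $a=\kappa(H)$.
\end{proof}

\section{Making a diagram taut}\label{secreduce}

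To \emph{open} a crossing is to replace it by two disjoint arcs, so that two opposite corners are joined by a band. Each crossing can be opened in two ways. For the medial diagram of a map, they correspond to deleting and to contracting an edge. We use the following result on minimal graphs.

\begin{theorem}[Schrijver, \cite{S1,S2}]\label{thmSchrijver}
Let $H$ be a $4$-valent graph embedded in a closed orientable surface, all of whose faces are open disks. Suppose that $f_{H'}\neq f_H$ for every $H'$ obtained from $H$ by opening one crossing. Then the closed curves of $H$ are primitive, and they have the least number of crossings allowed by their homotopy classes.
\end{theorem}

An opening may create a region which is not a disk. The next lemma shows that we can avoid this.

\begin{lemma}\label{lemopening}
Let $H$ be a colored diagram which is not taut. Then some opening $H'$ of $H$ joins two distinct regions and satisfies $f_{H'}=f_H$.
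\end{lemma}

\begin{proof}
By Theorem \ref{thmSchrijver} and Lemma \ref{lemminimal}, there is a crossing $x$ and an opening $H_1$ at $x$ with $f_{H_1}=f_H$. We are done unless it joins two corners of a single region $R$.

In that case, there is a simple closed curve $\alpha$ which passes through $x$ from one of these corners to the other and otherwise lies in $R$. It is disjoint from $H_1$. Since $f_{H_1}=f_H$ is positive on nontrivial classes, $\alpha$ bounds a disk. The other two corners at $x$ lie on opposite sides of $\alpha$. Their regions differ in color from $R$, so they miss $\alpha$ and are therefore distinct. Let $H'$ be the opening at $x$ which joins them.

Enlarge the disk slightly to a disk $\Delta$ which contains $x$ in its interior. The graphs $H$ and $H'$ agree outside $\Delta$, and they meet $\partial\Delta$ in exactly two points. Let $H_*$ be the graph obtained by replacing the part in $\Delta$ with a simple arc between these points. We claim that $f_H=f_{H_*}=f_{H'}$.

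The two points are the only vertices of odd degree in $H\cap\Delta$, so a path of $H\cap\Delta$ joins them. Thus $H$ contains a copy of $H_*$ up to isotopy, and $f_H\geq f_{H_*}$. Conversely, any curve can be pushed out of $\Delta$ without increasing its number of intersections with $H_*$. Indeed, an arc in $\Delta$ can be replaced by an arc just outside $\partial\Delta$. The new arc meets $H_*$ once if the endpoints are separated by $H_*\cap\Delta$, and not at all otherwise. So $f_H\leq f_{H_*}$. The same argument applies to $H'$.
\end{proof}

\begin{proposition}\label{propreduce}
Let $H$ be a colored diagram which is not taut. Then there is a taut colored diagram $H_0$ with
$$h(H_0)=h(H)\qquad\text{and}\qquad\kappa(H_0)>\kappa(H).$$
\end{proposition}

\begin{proof}
Let $H'$ be given by Lemma \ref{lemopening}. Two disks of the same color have been joined by a band, so all regions of $H'$ are disks and $H'$ is again a colored diagram. By Lemma \ref{lemspectrum}, $h(H')=h(H)$.

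The triple $(V,E,F)$ has become $(V-1,E-1,F)$ or $(V,E-1,F-1)$. Since $E=V+F+|\chi|$ exceeds both $V$ and $F$, we have
$$\frac{E-1}{V-1}>\frac EV\qquad\text{or}\qquad\frac{E-1}{F-1}>\frac EF,$$
according to the case. Hence $\kappa(H')>\kappa(H)$. Each step removes a crossing, so after finitely many steps we reach a taut diagram.
\end{proof}

\section{Proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}\label{secproofs}

Passing to a finite cover of $S$ changes neither $\Gtil$ nor the numbers $d$ and $p$. In Theorems \ref{thmA} and \ref{thmB} we may thus assume that $S$ is orientable.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $H$ be the medial diagram of $G$. If $H$ is not taut, Propositions \ref{propreduce} and \ref{proptaut} give
$$\sinh^2h(H)=\sinh^2h(H_0)\geq\kappa(H_0)>\kappa(H),$$
so the inequality holds and is strict. If $H$ is taut, Proposition \ref{proptaut} gives the inequality, with equality if and only if $G$ is equivelar.

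It remains to check that the medial diagram of an equivelar map is taut. Here $d$ and $p$ are positive integers with $(d-2)(p-2)=4+4\kappa(H)>4$, so both are at least $3$. Give each face the metric of a regular hyperbolic $p$-gon with angles $2\pi/d$. Then $\Gtil$ is the tessellation $\{p,d\}$. Draw $\Htil$ by joining the midpoints of consecutive sides of each face with geodesic segments. The half-turn about a midpoint preserves the tessellation and exchanges opposite edges of $\Htil$ at that crossing. So the strands are complete geodesics, and $H$ is taut.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For a triangulation we have $p=3$, and the face distance is the graph distance. So (1) is a special case of Theorem \ref{thmA}.

Let $G$ be a quadrangulation. All its faces are even, so it becomes bipartite in a cover of degree at most $2$. Its dual is then a colored diagram $H$ with $e^{h(H)}=\lambda$. Let $V$, $F$ and $E$ now denote the numbers of black regions, white regions and crossings of $H$. Then $G$ has $N=V+F$ vertices and $2E$ edges, so $d=4E/N$ and $|\chi|=E-N$. We apply Theorem \ref{thmA} to the map with medial diagram $H$ and get
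$$\sinh^2h(H)\geq\frac{E(E-N)}{VF}\geq\frac{4E(E-N)}{N^2}=\frac{d(d-4)}{4}.$$
This says that $\lambda+\lambda^{-1}=2\cosh h(H)\geq d-2$.

Equality holds if and only if the degree is constant on each color class and $V=F$. The two classes have the same total degree $2E$, so this means that all vertices have the same degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The face distance is the path metric of a locally finite graph on the vertices of $\Gtil$. By Theorem \ref{thmA}, its growth rate is at least $\Lambda_0$. Lemma \ref{lemspheres} provides a sphere of radius $r$ with at least $\Lambda_0^{\,r}$ vertices.

Suppose that two vertices of this sphere have the same projection in $S$. They are at face distance at most $2r$. We can join them by a path which crosses at most $2r$ faces and meets $\Gtil$ only at vertices. This path projects to a non-contractible closed curve which meets $G$ at most $2r$ times. If there is no such curve, the sphere projects injectively, and $V\geq\Lambda_0^{\,r}$.
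\end{proof}

\end{document}
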